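\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\Ec}{\mathfrak{E}_c}
\newcommand{\K}{\mathcal{K}}
\newcommand{\pt}[1]{\langle #1\rangle}

\newtheoremstyle{theorem}{11pt}{11pt}{}{}{\bfseries}{}{.5em}
  {\noindent\thmnumber{#2}. \thmname{#1}{\rm\thmnote{ (#3)}}}
\theoremstyle{theorem}

\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]

\begin{document}

\title{A short construction of endpoint rigid smooth fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth fan is endpoint rigid if its autohomeomorphisms fix all of its endpoints. Hern\'andez-Guti\'errez and Hoehn showed that the endpoint set of such a fan can be a copy of $\omega$, of the irrationals, or of $2^\omega\times\omega$. We give a short proof of their theorem, with the same control over how the endpoints accumulate on each leg. The irrationals come from one uniformly convergent series. The other two cases come from one recursion, which works for every locally compact, non-compact, zero-dimensional separable metric space; this answers a question of the same authors. We also shorten their proof that only the Lelek fan, among smooth fans, has complete Erd\H{o}s space as its endpoint set.
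\end{abstract}

\maketitle

\section{Introduction}

Recall that the \emph{smooth fans} are, up to homeomorphism, the non-degenerate subcontinua of the cone over the Cantor set $C$. The autohomeomorphisms of a smooth fan $X$ permute its set of endpoints $E(X)$, and one may ask how freely they do so. For the Cantor fan and the Lelek fan the action is transitive. Acosta, Hoehn and Pacheco Ju\'arez \cite{AHP} classified the smooth fans with exactly three orbits, and Brian and Gril Rogina \cite{BG} found uncountably many smooth fans whose endpoints form a single orbit.

At the other extreme, $X$ is \emph{endpoint rigid} if no autohomeomorphism moves an endpoint. This notion is due to Hern\'andez-Guti\'errez and Hoehn \cite{HH}, who constructed endpoint rigid smooth fans with endpoint set homeomorphic to $\omega$, to the irrationals, and to $C\times\omega$. Their idea is to label countably many legs by making the endpoints accumulate on them in prescribed, pairwise different compact sets. The labels are put near the vertex when $E(X)$ is to be locally compact, and near the endpoints when $E(X)$ is to be the irrationals. We take both the labels and their placement from \cite{HH}.

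The difficulty is to produce these accumulation points and no others. In \cite{HH} this is done on a Cantor set indexed by the tree $\omega^{\leq\omega}$. A height function is defined on the nodes in three variants, extended to the infinite branches, and shown to be upper semi-continuous. For each variant, estimates along the tree then determine the closure of the endpoint set, first over the nodes and then over the branches.

In Section \ref{sec:rigid} we prove the theorem without this analysis. When the desired endpoint set is locally compact, we start from that space itself, cut it into compact open pieces, and lay the pieces one after another at constant heights. The closure is then found by passing to a subsequence. For the irrationals we use the classical condensation of singularities, in Cantor's form \cite{cantor}: we sum a uniformly convergent series whose $n$-th term is continuous except at the $n$-th point of a dense set. At any point at most one term is discontinuous, so the labels do not interact.

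The first construction applies to more spaces than $\omega$ and $C\times\omega$, and in Section \ref{sec:sets} we use it to answer \cite[Question 17]{HH}. In Section \ref{sec:lelek} we prove the other main result of \cite{HH}, a characterization of the Lelek fan. No result of \cite{HH} is assumed.

\section{Preliminaries}

Spaces are separable and metrizable, and $\omega=\{0,1,2,\ldots\}$. We take $C=2^\omega$ with a fixed compatible metric.

\subsection{Smooth fans}
\label{sec:fans}

Let $F=(C\times[0,1])/(C\times\{0\})$ be the Cantor fan and let $p$ be its vertex. We identify $F\smallsetminus\{p\}$ with $C\times(0,1]$, call the second coordinate the \emph{height}, and call the sets $\{x\}\times(0,1]$ \emph{verticals}. The formula $t\pt{x,y}=\pt{x,ty}$ defines a continuous map $[0,1]\times F\to F$. For $z\in F$ put $pz=\{tz\colon 0\leq t\leq 1\}$.

An \emph{endpoint} of a smooth fan $X$ is a point which is an end of every arc in $X$ containing it. As usual, we place $X$ in $F$ so that $p\in X\smallsetminus E(X)$. Then $pz\subseteq X$ for all $z\in X$. Indeed, if $\pt{x,y}\in X$ and $\pt{x,s}\notin X$ with $0<s<y$, then $U\times\{s\}$ misses $X$ for some clopen $U\ni x$, and $X\cap(U\times[s,1])$ is a non-empty proper clopen subset of $X$.

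Every arc in $F\smallsetminus\{p\}$ lies in a vertical. Hence $E(X)$ consists of the highest points of $X$ on the verticals that it meets, and $X$ is the union of its \emph{legs} $pe$, $e\in E(X)$. If there are at least three legs, then $p$ is the only ramification point of $X$.

\subsection{Traces}
\label{sec:traces}

The \emph{trace} of an endpoint $e$ of $X$ is the set
\[ T(e)=\{t\in(0,1)\colon te\in\overline{E(X)}\}. \]
Subsets of $(0,1)$ are \emph{order isomorphic} if some increasing homeomorphism of $[0,1]$ carries one onto the other. A homeomorphism $h$ between smooth fans with at least three legs preserves the vertex, the legs and the closure of the endpoint set. Therefore $T(h(e))$ is order isomorphic to $T(e)$.

\subsection{Zero-dimensional spaces}
\label{sec:zero}

We need two classical facts. First, every zero-dimensional space embeds in $C$ \cite[Theorem 7.8]{kechris}. A non-empty open subset of $C$ contains a clopen copy of $C\times C$, so it contains a nowhere dense copy of each compact zero-dimensional space. Second, by the Alexandrov--Urysohn theorem \cite[Theorem 7.7]{kechris}, a non-empty zero-dimensional Polish space whose compact subsets all have empty interior is homeomorphic to the irrationals.

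\section{Endpoint rigid fans}
\label{sec:rigid}

Throughout this section $\K=\{K_n\colon n\in\omega\}$ is a family of compact subsets of $(0,1)$ such that $K_m$ and $K_n$ are not order isomorphic when $m\neq n$. For example, $K_n$ may be any set of $n+1$ points. Note that at most one $K_n$ is empty.

We will construct the endpoint set directly, and obtain the fan from the following lemma.

\begin{lemma}
\label{lemma:G}
Let $G\subseteq C\times(0,1]$ meet each vertical at most once, and let $e_0,e_1,\ldots$ be distinct points forming a dense subset of $G$. For each $n$, let $T_n\subseteq(0,1)$ be the image of $K_n$ under an increasing affine map, and put $M_n=\{te_n\colon t\in T_n\}$. Suppose that
\begin{equation}
\label{eq:closure}
\overline{G}\smallsetminus\{p\}=G\cup\bigcup_{n\in\omega}M_n. \tag{$*$}
\end{equation}
Then $X=\bigcup_{e\in G}pe$ is an endpoint rigid smooth fan with $E(X)=G$. Moreover, $T(e_n)$ is order isomorphic to $K_n$ for each $n$, and all other traces are empty.
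\end{lemma}

\begin{proof}
By \eqref{eq:closure} we have $\overline{G}\subseteq X$, so $X$ is the image of the compact set $[0,1]\times\overline{G}$ under $\pt{t,z}\mapsto tz$. Thus $X$ is a smooth fan, and $E(X)=G$. Again by \eqref{eq:closure}, $T(e_n)=T_n$ and the other traces are empty. The affine map $K_n\to T_n$ extends to an increasing piecewise linear homeomorphism of $[0,1]$.

Let $h$ be an autohomeomorphism of $X$. If $K_n\neq\emptyset$, then $e_n$ is the only endpoint with trace order isomorphic to $K_n$, so $h(e_n)=e_n$. By density, $h$ fixes all points of $G$ with at most one exception. Since $h$ permutes $G$, there is no exception.
\end{proof}

Observe that the sets $M_n$ are compact, and that they miss $G$ because $M_n$ lies strictly below $e_n$ on its vertical.

\begin{thm}
\label{thm:main}
Let $E$ be either
\begin{enumerate}[label=(\alph*)]
  \item a locally compact, non-compact, zero-dimensional space; or
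  \item the space of irrational numbers.
\end{enumerate}
Then there are an endpoint rigid smooth fan $X$ with $E(X)\approx E$ and distinct endpoints $e_0,e_1,\ldots$, dense in $E(X)$, such that $T(e_n)$ is order isomorphic to $K_n$ for each $n$ and all other traces are empty. The vertex belongs to $\overline{E(X)}$ in case (a), and does not in case (b).
\end{thm}

\begin{proof}[Proof in case (a)]
After reindexing, we may assume that $K_0\neq\emptyset$. Partition $E$ into non-empty compact open sets. There are countably many, and infinitely many because $E$ is not compact. Let $d_0,d_1,\ldots$ be distinct points forming a dense subset of $E$, and number the pieces $E_0,E_1,\ldots$ in the order in which this sequence first visits them. Then $d_n\in E_0\cup\dots\cup E_n$.

Let $S=\bigcup_n(\{n\}\times K_n)\subseteq\omega\times(0,1)$. Choose pairs $\pt{n_k,a_k}\in S$, $k\geq1$, such that $n_k<k$ and every point of $S$ is the limit of a subsequence. To do so, list a countable dense subset of $S$ with each member repeated infinitely often, and delay the terms as needed by inserting copies of a point of $\{0\}\times K_0$.

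We now choose, for $k=0,1,\ldots$ in turn, a homeomorphism of $E_k$ onto a \emph{block} $B_k=Z_k\times\{t_k\}$, where $t_k\in(0,1]$ and the sets $Z_k\subseteq C$ are nowhere dense and pairwise disjoint. The image of $d_n$, which is known by the end of step $n$, is denoted by $e_n=\pt{c_n,y_n}$. Let $Z_0$ be any nowhere dense copy of $E_0$, and let $t_0=1$. At step $k\geq1$ the point $e_{n_k}$ is already known. The open ball of radius $2^{-k}$ about $c_{n_k}$, minus $Z_0\cup\dots\cup Z_{k-1}$, is open and non-empty. Let $Z_k$ be a nowhere dense copy of $E_k$ in this set, and let
\[ t_k=2^{-n_k}a_k\,y_{n_k}. \]
Put $G=\bigcup_kB_k$, which meets each vertical at most once. Let $T_n=2^{-n}K_n$, and define $M_n$ as in Lemma \ref{lemma:G}.

\begin{claim}
\label{claim:limits}
A point $z\neq p$ is the limit of a sequence of points taken from pairwise distinct blocks if and only if $z\in\bigcup_nM_n$.
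\end{claim}

Along any subsequence with $\pt{n_k,a_k}\to\pt{n,a}\in S$, the blocks $B_k$ converge to the single point $2^{-n}ae_n\in M_n$. Every point of $M_n$ arises in this way. Conversely, suppose that points from distinct blocks $B_k$ converge to $z\neq p$. Their heights $t_k\leq2^{-n_k}$ have a positive limit, so the corresponding $n_k$ are bounded. Since each $K_n$ is compact, the pairs $\pt{n_k,a_k}$ converge in $S$ along a further subsequence, and so $z\in\bigcup_nM_n$. This proves the claim.

As the blocks are compact, Claim \ref{claim:limits} gives \eqref{eq:closure}. As the sets $M_n$ miss $G$, it also shows that the blocks form a locally finite partition of $G$ into closed sets. Hence each block is open in $G$, and $G\approx E$. In particular the points $e_n$ are dense in $G$, and Lemma \ref{lemma:G} applies. Finally, $p\in\overline{G}$ because $t_k\leq 2^{-n_k}$ and the sequence $n_k$ is unbounded.
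\end{proof}

\begin{proof}[Proof in case (b)]
By a \emph{cluster value} of a function $f$ at $x\in C$ we mean a limit of $f(x_i)$, where $x_i\to x$ and $x_i\neq x$. Let $c_0,c_1,\ldots$ be distinct points forming a dense subset of $C$. For each $n$, choose a sequence $a_{n,0},a_{n,1},\ldots$ in $K_n\cup\{1\}$ having every point of this set as a subsequential limit. Define $g_n\colon C\to(0,1]$ by $g_n(c_n)=1$ and
\[ g_n(x)=a_{n,i}\quad\textrm{if $i$ is the first coordinate at which $x$ differs from $c_n$.} \]
Then $g_n$ has countable range, it is continuous off $c_n$, and its set of cluster values at $c_n$ is $K_n\cup\{1\}$. With $\varepsilon_n=2^{-n-2}$, let
\[ \varphi=\frac12+\sum_{n\in\omega}\varepsilon_ng_n. \]
Let $G\subseteq C\times[\frac12,1]$ be the graph of $\varphi$, so that $p\notin\overline{G}$, and let $e_n=\pt{c_n,\varphi(c_n)}$.

By uniform convergence, $\varphi$ is continuous at every point outside $\{c_n\colon n\in\omega\}$, and $\varphi-\varepsilon_ng_n$ is continuous at $c_n$. The first fact shows that the points $e_n$ are dense in $G$. The second shows that the cluster values of $\varphi$ at $c_n$ are the numbers $\varphi(c_n)-\varepsilon_n(1-a)$ with $a\in K_n\cup\{1\}$. Together they give \eqref{eq:closure}, with
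\[ T_n=\left\{1-\frac{\varepsilon_n(1-a)}{\varphi(c_n)}\colon a\in K_n\right\}\subseteq(0,1). \]
So Lemma \ref{lemma:G} applies. It remains to check the three conditions of the Alexandrov--Urysohn theorem.

\begin{itemize}
  \item \emph{$G$ is Polish.} It is the $G_\delta$ subset $\overline{G}\smallsetminus\bigcup_nM_n$ of the compact space $\overline{G}$.

  \item \emph{$G$ is zero-dimensional.} The function $\pt{x,y}\mapsto g_n(x)$ is continuous on $G$. This is clear away from $e_n$, and at $e_n$ it follows from the identity $\varepsilon_ng_n(x)=y-(\varphi-\varepsilon_ng_n)(x)$. Conversely, $y=\frac12+\sum_n\varepsilon_ng_n(x)$ depends continuously on the sequence $\pt{g_n(x)}_{n\in\omega}\in[0,1]^\omega$. Hence $\pt{x,y}\mapsto\pt{x,g_0(x),g_1(x),\ldots}$ embeds $G$ in $C\times\prod_ng_n[C]$. This product is zero-dimensional, since each $g_n[C]$ is countable.

  \item \emph{Compact subsets of $G$ have empty interior.} Let $W$ be an open subset of $F$ containing a point $e\in G$. Since $\varphi(x)$ is a cluster value of $\varphi$ at each $x$, the space $G$ has no isolated points, so a subsequence of $e_0,e_1,\ldots$ converges to $e$. As $M_n$ lies at most $\varepsilon_n$ below $e_n$, the set $W$ contains a non-empty $M_n$. Thus $W\cap G$ has a limit point outside $G$, and it lies in no compact subset of $G$. \qedhere
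\end{itemize}
\end{proof}

Taking $E=\omega$ and $E=C\times\omega$ in (a), we have all three examples of \cite{HH}. The detailed statement \cite[Proposition 7]{HH} is phrased in terms of the following notion.

\begin{defi}[{\cite[Definition 5]{HH}}]
\label{defi:K}
A smooth fan $X$ is a \emph{$\K$-fan} if it has a set of endpoints $E_\K=\{e_n\colon n\in\omega\}$ such that:
\begin{enumerate}[label=(\roman*)]
  \item $T(e_n)$ is order isomorphic to $K_n$ for each $n$;
  \item no endpoint outside $E_\K$ has trace order isomorphic to a member of $\K$; and
  \item $\overline{E_\K}$ meets $pe\smallsetminus\{p\}$ for each endpoint $e$ outside $E_\K$.
\end{enumerate}
\end{defi}

\begin{coro}
\label{coro:K}
For each of the following conditions there is an endpoint rigid $\K$-fan $X$ satisfying it, where in (2) and (3) we assume that $\emptyset\notin\K$:
\begin{enumerate}[label=(\arabic*)]
  \item $E(X)\approx\omega$ and $E(X)=E_\K$;
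  \item $E(X)$ is a copy of the irrationals, and $\overline{E(X)}\cap pe=\{e\}$ for all endpoints $e\notin E_\K$;
  \item $E(X)\approx C\times\omega$, and $\overline{E(X)}\cap pe=\{p,e\}$ for all endpoints $e\notin E_\K$.
\end{enumerate}
\end{coro}

\begin{proof}
Apply Theorem \ref{thm:main}. The description of the traces gives (i), and the density of $E_\K$ gives (iii). If $E(X)$ is discrete, then $E_\K=E(X)$ by density, and (ii) is vacuous. In the other two cases the remaining traces are empty, so (ii) holds.
\end{proof}

In \cite{HH} the assumption $\emptyset\notin\K$ is attached to (1) instead. It is not needed there, but it cannot be omitted from (2) or (3): each of these provides endpoints outside $E_\K$ with empty trace, which contradicts (ii) if $\emptyset\in\K$. By Theorem \ref{thm:main}, every conclusion other than (ii) holds even then.

\begin{coro}
Each space $E$ as in Theorem \ref{thm:main} is homeomorphic to the endpoint set of $\mathfrak{c}$ pairwise non-homeomorphic endpoint rigid smooth fans.
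\end{coro}

\begin{proof}
Given an infinite set $N$ of positive integers, let $\K$ consist of one set of each cardinality in $N$. The fan of Theorem \ref{thm:main} determines $N$, as the set of cardinalities of its non-empty traces.
\end{proof}

\section{Endpoint sets in smooth fans}
\label{sec:sets}

Let $H=\{0\}\cup\{1/n\colon n\geq1\}$. \emph{Complete Erd\H{o}s space} $\Ec$ is the set of square-summable sequences with all terms in $H$, topologized by the norm of $\ell^2$. In \cite[Question 17]{HH} it is asked whether every locally compact, non-compact, closed subset of $\Ec$ occurs as the endpoint set of an endpoint rigid smooth fan. The answer is yes.

\begin{coro}
Every locally compact, non-compact subspace $E$ of $\Ec$ is homeomorphic to the endpoint set of an endpoint rigid smooth fan.
\end{coro}

\begin{proof}
The inclusion of $\Ec$ in the zero-dimensional product $H^\omega$ is continuous, so it is an embedding on each compact set. Thus every point of $E$ has a compact zero-dimensional neighborhood. Hence $E$ is zero-dimensional, and Theorem \ref{thm:main}(a) applies.
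\end{proof}

We do not settle the more general \cite[Question 16]{HH}, in which $E$ need not be locally compact.

\section{Characterization of the Lelek fan}
\label{sec:lelek}

A space is \emph{zero-dimensional at} a point if that point has a neighborhood base of clopen sets. The next result is \cite[Theorem 19]{HH}. We use the same clopen sets as the original proof, but replace its recursion by Baire's classical argument that a semi-continuous function has a point of continuity.

\begin{thm}
\label{thm:lelek}
Let $X$ be a smooth fan with $\overline{E(X)}\neq X$. Then $E(X)$ is zero-dimensional at some point.
\end{thm}

\begin{proof}
The non-empty open set $X\smallsetminus\overline{E(X)}$ contains a point $\pt{x_0,a}\neq p$. Choose a clopen $U\ni x_0$ such that $U\times\{a\}$ misses $E(X)$. Then $W=E(X)\cap(U\times[a,1])$ is clopen in $E(X)$. It is the graph of a function $\varphi$ on the non-empty compact set $A=\{x\in U\colon\pt{x,a}\in X\}$.

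For each rational $q$ the set $A_q=\{x\in A\colon\varphi(x)\geq q\}$ is closed, because $X$ is closed. So its boundary in $A$ is nowhere dense in $A$, and by the Baire category theorem some $z\in A$ lies in none of these boundaries. If $q<\varphi(z)<r$ with $q,r$ rational, then $A_q\smallsetminus A_r$ is a neighborhood of $z$ in $A$. Thus $\varphi$ is continuous at $z$. Consequently the sets $W\cap(V\times(0,1])$, where $V$ runs over the clopen neighborhoods of $z$ in $C$, form a base of clopen neighborhoods of $\pt{z,\varphi(z)}$ in $E(X)$.
\end{proof}

To conclude we quote the same three known facts as are used in \cite{HH}. Any smooth fan with a dense set of endpoints is homeomorphic to the Lelek fan \cite{charatonik,BO}. The endpoint set of the Lelek fan is homeomorphic to $\Ec$ \cite{KOT}. The space $\Ec$ is zero-dimensional at none of its points (\cite{erdos}; see also \cite{DvM}).

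\begin{coro}
A smooth fan $X$ is homeomorphic to the Lelek fan if and only if $E(X)\approx\Ec$.
\end{coro}

\begin{proof}
If $E(X)\approx\Ec$, then $E(X)$ is dense in $X$ by the third fact and Theorem \ref{thm:lelek}, so the first fact applies. The converse is the second fact.
\end{proof}

\end{document}
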